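\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{Tr}}

\begin{document}

\title{Bayesian Arthurs--Kelly relation for arbitrary probe states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a joint-measurement uncertainty relation for Gaussian distributed phase-space displacements that holds for every probe state, with any number of modes and any energy. If the smallest symplectic eigenvalue $\nu$ of the prior covariance is at least $1/2$, the input-referred noises obey $N_xN_p\ge\min\{1,\nu\}^2$, and every point of this curve can be approached. Non-Gaussian probes therefore give no advantage in two-quadrature displacement sensing once the prior variance reaches the vacuum variance. Using a recent theorem on quantum capacity, we show that the best constant valid for all mode numbers drops to zero for $\nu<1/2$.
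\end{abstract}

\maketitle

The commutator $[\hat x,\hat p]=i$ forbids a noiseless joint readout of position and momentum. If two meters are unbiased on every input state, the variances of their readings obey the Arthurs--Kelly relation \cite{AK,AG}
\begin{align}
N_xN_p\ge 1. \label{AK}
\end{align}
Namiki \cite{Namiki} replaced unbiasedness, which no experiment can confirm, by a Bayesian test. A coherent state $\ket{\alpha}$ is drawn with density $(\pi s)^{-1}e^{-|\alpha|^2/s}$, so that each mean quadrature has prior variance $s$ ($s=1/\lambda$ in Ref.~\cite{Namiki}). Let $V_x$ and $V_p$ be the mean square errors of the readings, with any gains absorbed into the readings. For $V_x,V_p<s$ we define the input-referred noises by
\begin{align}
N_x=\frac{sV_x}{s-V_x},\qquad N_p=\frac{sV_p}{s-V_p}. \label{defN}
\end{align}
Thus $N_x$ is the variance of a classical Gaussian noise that would leave the optimal error $V_x$. In these terms the relation of Ref.~\cite{Namiki} is
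\begin{align}
\left(N_x-\tfrac12\right)\left(N_p-\tfrac12\right)\ge\tfrac14, \label{coh}
\end{align}
which implies Eq.~\eqref{AK}. Similar limits are known for other displaced Gaussian states \cite{YL,Holevo,Genoni,Bradshaw,Morelli}.

Equation~\eqref{AK} is a statement about all states, whereas Eq.~\eqref{coh} concerns the displaced vacuum only. This restriction matters, because grid states and Fock states can resolve both components of a small displacement \cite{DTW,Frigerio}. Hanamura \emph{et al.}~\cite{Han21} optimized over single-mode Gaussian probes and Gaussian measurements, and found the limit
\begin{align}
V_x+V_p\ge\begin{cases} s & (s\le1),\\ 2s/(1+s) & (s\ge1).\end{cases} \label{GL}
\end{align}
They showed that non-Gaussian probes with post-selection can beat it for $s<1$, and the coherent-state limit has since been beaten in an experiment \cite{Han23}. Simulations show that grid states beat Eq.~\eqref{GL} for narrow priors even without post-selection \cite{Labarca}. For arbitrary single-mode probes, Ref.~\cite{Han21} proves Eq.~\eqref{GL} at the one point $s=1$, and otherwise gives a bound that depends on a photon-number cutoff. Recent general Bayesian bounds \cite{ZYS,GR} take the probe as given. To our knowledge, the optimum over all probes has not been determined on any interval of $s$.

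In this paper we determine it for all $s\ge1/2$. We prove a Bayesian form of Eq.~\eqref{AK} that assumes nothing about the probe, which may be non-Gaussian, entangled over many modes, and of infinite energy. It shows that Eq.~\eqref{GL} is the exact quantum limit throughout this range. It also gives the full trade-off between all $2n$ errors of an $n$-mode sensor. We then show that the range of the relation cannot be enlarged, and we find the part of that range in which the limit survives post-selection.

Consider $n$ modes with quadratures $\hat R=(\hat x_1,\hat p_1,\dots,\hat x_n,\hat p_n)^T$ and $[\hat R_k,\hat R_l]=i\Omega_{kl}$. A probe is any density operator $\rho$. It is displaced to $\rho_\theta=D_\theta\rho D_\theta^\dagger$, where $D_\theta^\dagger\hat RD_\theta=\hat R+\theta$ and $\theta$ is a centered Gaussian vector with covariance $\Sigma>0$. A positive operator valued measure (POVM) on the $n$ modes then yields a real vector $y$ of readings with finite second moments. This includes any channel followed by commuting observables, the model of Ref.~\cite{Namiki}. The probe and the POVM may depend on a shared classical random variable that is independent of $\theta$. We call such an arrangement a scheme, and write $\E$ for the average over all random variables. Every mode is displaced, so a mode whose displacement is of no interest acts as a noisy idler.

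By Williamson's theorem, $\Sigma=S(\bigoplus_j s_jI_2)S^T$ with $S$ symplectic. We put
\begin{align}
\nu=\min_j s_j,\qquad \mu=\min\{1,\nu\}.
\end{align}
The Gaussian unitary that implements $S$ can be absorbed into the probe and the POVM. We say that the prior is in normal form if $S=I$. The amplitudes $\alpha_j=(\theta_{x_j}+i\theta_{p_j})/\sqrt2$ are then independent circular Gaussian variables with $\E|\alpha_j|^2=s_j$. We will show that, for $\nu\ge1/2$, each mode obeys
\begin{align}
N_xN_p\ge\mu^2, \label{main}
\end{align}
where Eq.~\eqref{defN} is applied with the variance $s=s_j$ of that mode.

The proof starts from Gaussian cloning \cite{Cerf,GG}. Averaged over the prior, the displacement is an additive-noise channel. This channel is antidegradable, meaning that two clones of its output can be produced, exactly when $\nu\ge1/2$ \cite{Lami}. We apply the same operator to both clones and expand their correlation in orthogonal components, in the spirit of the Efron--Stein decomposition \cite{ES}. The weighted second moment that appears below is the one that interpolates between the symmetric and right logarithmic derivative bounds (see Ref.~\cite{ZYS}).

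\textbf{Lemma.---}
Let the prior be in normal form, and let $1/2\le\gamma\le\mu$. For a probe $\rho$ and a bounded operator $Z$, put $\bar\rho=\E\rho_\theta$, $F=\tr(\rho_\theta Z)$, and
\begin{align}
f_j=\E[\bar\alpha_jF]/s_j,\qquad g_j=\E[\alpha_jF]/s_j .
\end{align}
Then
\begin{align}
&\tr\,\bar\rho\left[(1-\gamma)Z^\dagger Z+\gamma ZZ^\dagger\right]\nonumber\\
&\quad\ge\sum_j\left[(s_j+\gamma)|f_j|^2+(s_j-\gamma)|g_j|^2\right]. \label{lem}
\end{align}

\textbf{Proof.---}
Purify $\rho$, and attach to each probe mode $\hat a_j$ three vacuum modes $\hat c_j,\hat v_j,\hat w_j$. Call the total state $\ket\Psi$. Since $s_j\ge1/2$, the number $q_j=1-1/s_j$ lies in $[-1,1)$, and we can define
\begin{gather}
\hat v_j'=q_j\hat v_j+\sqrt{1-q_j^2}\,\hat w_j,\nonumber\\
\hat\zeta_j=\sqrt{s_j}\,(\hat v_j+\hat c_j^\dagger),\qquad
\hat\zeta_j'=\sqrt{s_j}\,(\hat v_j'+\hat c_j^\dagger).
\end{gather}
The $\hat\zeta_j$ are commuting normal operators, and their joint distribution in the vacuum is the prior of the $\alpha_j$. The same holds for the $\hat\zeta_j'$. We may therefore form the bounded operators
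\begin{align}
Z_1=D_{\hat\zeta}^\dagger ZD_{\hat\zeta},\qquad Z_2=D_{\hat\zeta'}^\dagger ZD_{\hat\zeta'} .
\end{align}
They represent $Z$ on the modes $\hat b_j=\hat a_j+\hat\zeta_j$ and $\hat b_j'=\hat a_j+\hat\zeta_j'$, respectively. These are the two clones, because $[\hat b_j,\hat b_j']=0$ and
\begin{align}
[\hat b_j,\hat b_j'^\dagger]=1+s_j(q_j-1)=0 .
\end{align}
The Weyl operators of the two clones commute, and hence so do the von Neumann algebras that they generate. In particular, $[Z_1^\dagger,Z_2]=0$.

For $m=(m_1,\dots,m_n)$, let $\ket m_v$ be the Fock state of the modes $\hat v_j$, with the modes $\hat w_j$ in the vacuum. Since $Z_1$ does not act on the $\hat w_j$, we can expand
\begin{align}
Z_1\ket\Psi=\sum_m\ket{\phi_m}\ket m_v,\quad
Z_1^\dagger\ket\Psi=\sum_m\ket{\chi_m}\ket m_v .
\end{align}
Then $\sum_m\|\phi_m\|^2=\tr\,\bar\rho Z^\dagger Z$ and $\sum_m\|\chi_m\|^2=\tr\,\bar\rho ZZ^\dagger$. The passive unitary that takes $\hat v_j$ to $\hat v_j'$ fixes $\ket\Psi$ and takes $Z_1$ to $Z_2$. So $Z_2\ket\Psi$ and $Z_2^\dagger\ket\Psi$ have the same expansions, with $\ket m_{v'}$ in place of $\ket m_v$. The overlaps are ${}_v\langle m|m'\rangle_{v'}=\delta_{mm'}q^m$, where $q^m=\prod_jq_j^{m_j}$ and $0^0=1$. The equality $\bra\Psi Z_1^\dagger Z_2\ket\Psi=\bra\Psi Z_2Z_1^\dagger\ket\Psi$ now reads
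\begin{align}
\sum_mq^m\|\phi_m\|^2=\sum_mq^m\|\chi_m\|^2 .
\end{align}
Both series converge absolutely. With $t_m=1-\gamma+\gamma q^m$, it follows that
\begin{align}
&\tr\,\bar\rho\left[(1-\gamma)Z^\dagger Z+\gamma ZZ^\dagger\right]\nonumber\\
&\quad=\sum_m\left[t_m\|\phi_m\|^2+(1-t_m)\|\chi_m\|^2\right]. \label{ident}
\end{align}

Because $\gamma\le s_j$, each $q_j$ lies in the interval $[1-1/\gamma,1]$. For $1/2\le\gamma\le1$ the left end of this interval lies in $[-1,0]$, so the interval is closed under multiplication. It therefore contains every $q^m$, which gives $0\le t_m\le1$. All terms in Eq.~\eqref{ident} are thus nonnegative. We keep the term $m=0$, for which $t_m=1$, and the one-photon terms $m=1_j$, for which $t_m=1-\gamma/s_j$.

To bound these terms, note that $\hat\zeta_j\ket\Psi=\sqrt{s_j}\,\hat c_j^\dagger\ket\Psi$ and $\hat\zeta_j^\dagger\ket\Psi=\sqrt{s_j}\,\hat v_j^\dagger\ket\Psi$. In the spectral representation of $\hat\zeta$, the operator $Z_1$ acts as $D_\theta^\dagger ZD_\theta$. Hence
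\begin{align}
\bra\Psi\hat c_jZ_1\ket\Psi&=\sqrt{s_j}\,f_j,\nonumber\\
\bra\Psi\hat v_jZ_1\ket\Psi&=\sqrt{s_j}\,g_j,\nonumber\\
\bra\Psi\hat v_jZ_1^\dagger\ket\Psi&=\sqrt{s_j}\,\bar f_j .
\end{align}
The vectors $\hat c_j^\dagger\ket\Psi$ are orthonormal and lie in the sector $m=0$. The unit vector $\hat v_j^\dagger\ket\Psi$ lies in the sector $m=1_j$. Bessel's inequality gives $\|\phi_0\|^2\ge\sum_js_j|f_j|^2$, $\|\phi_{1_j}\|^2\ge s_j|g_j|^2$, and $\|\chi_{1_j}\|^2\ge s_j|f_j|^2$. Inserting these in Eq.~\eqref{ident} gives Eq.~\eqref{lem}.
\hfill$\blacksquare$

A meter need not respond linearly, but it always has a regression gain $K$ and a residual noise $C$, defined by
\begin{align}
K=\E[y\theta^T]\Sigma^{-1},\quad C=\E[(y-K\theta)(y-K\theta)^T].
\end{align}
Our main result is an Arthurs--Kelly relation between them.

\textbf{Theorem 1.---}
If $\nu\ge1/2$, every scheme satisfies
\begin{align}
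C+i\mu K\Omega K^T\ge0 . \label{thm1}
\end{align}

\textbf{Proof.---}
Passing to normal form replaces $K$ by $KS$, and leaves $C$ and $K\Omega K^T$ unchanged. We claim that every square-integrable complex function $z$ of the outcome obeys
\begin{align}
\E|z|^2\ge\sum_j\left[(s_j+\mu)|f_j|^2+(s_j-\mu)|g_j|^2\right], \label{scalar}
\end{align}
where $f_j=\E[\bar\alpha_jz]/s_j$ and $g_j=\E[\alpha_jz]/s_j$.

First fix the probe and the POVM $M$, and let $z$ be bounded. Put $Z=\int z\,dM$. In a Naimark dilation, $Z$ is the compression of a normal operator, so both $Z^\dagger Z$ and $ZZ^\dagger$ are at most $\int|z|^2dM$. The Lemma with $\gamma=\mu$ then gives Eq.~\eqref{scalar}. Both sides are continuous under mean square convergence of $z$, so truncation removes the boundedness assumption. The right side is convex in $(f,g)$ because $s_j\ge\mu$. Jensen's inequality therefore extends the claim to shared randomness.

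Now take $z=h^Ty$ for a complex vector $h$, and put $k=K^Th$. Then $f_j=(k_{x_j}-ik_{p_j})/\sqrt2$ and $g_j=(k_{x_j}+ik_{p_j})/\sqrt2$. The right side of Eq.~\eqref{scalar} equals $k^\dagger(\Sigma-i\mu\Omega)k$. The left side equals $h^\dagger Ch+k^\dagger\Sigma k$. This proves Eq.~\eqref{thm1}.
\hfill$\blacksquare$

\textbf{Corollary.---}
Let the prior be in normal form with $\nu\ge1/2$, and consider a mode with prior variance $s$. Every scheme satisfies
\begin{align}
V_x+V_p\ge\frac{2s\mu}{s+\mu}, \label{sum}
\end{align}
and satisfies Eq.~\eqref{main} whenever $V_x,V_p<s$. Every positive pair with $N_xN_p=\mu^2$ can be approached, and so can equality in Eq.~\eqref{sum}. If the two quadratures are estimated in separate runs with the same probe, the sharp relation is $N_xN_p\ge1/4$.

\textbf{Proof.---}
Replacing the readings $y_x,y_p$ by conditional means cannot increase $V_x$, $V_p$, $N_x$, or $N_p$. We may thus assume that $\E y_x^2=\E[y_x\theta_x]=s-V_x=:u_x$, and similarly for $p$. Take $z=\xi y_x+i\eta y_p$ in Eq.~\eqref{scalar}, with $\xi,\eta$ real. Dropping the other modes and the imaginary parts of $f$ and $g$, we obtain
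\begin{align}
2s^2(\xi^2u_x+\eta^2u_p)\ge{}&(s+\mu)(\xi u_x+\eta u_p)^2\nonumber\\
&+(s-\mu)(\xi u_x-\eta u_p)^2 . \label{quad}
\end{align}
The choice $\xi=\eta=1$ gives $u_x+u_p\le2s^2/(s+\mu)$, which is Eq.~\eqref{sum}. In general, Eq.~\eqref{quad} can be rearranged as
\begin{align}
s(\xi^2u_xV_x+\eta^2u_pV_p)\ge2\mu\xi\eta\,u_xu_p .
\end{align}
For $u_xu_p>0$, the discriminant condition is $s^2V_xV_p\ge\mu^2u_xu_p$, which is Eq.~\eqref{main}.

Three standard schemes reach the boundary. If $\mu=1$, use a Gaussian probe and a Gaussian measurement that each contribute the noise covariance $\mathrm{diag}(N_x,N_p)/2$. If $\mu=s<1$, squeeze and homodyne $\hat x$ with probability $P$, and $\hat p$ otherwise. For strong squeezing, $(V_x,V_p)\to((1-P)s,Ps)$, so $N_xN_p\to s^2$. In the remaining case, another mode $(\hat x',\hat p')$ has variance $\nu=\mu$. Squeeze and measure the commuting pair $\hat x-r\hat x'$ and $\hat p+\hat p'/r$, with $r>0$. Then $(N_x,N_p)\to(r^2\nu,\nu/r^2)$. In each case, $N_x=N_p=\mu$ gives equality in Eq.~\eqref{sum}.

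For separate runs, let $X$ and $Y$ be the first-moment operators of the two truncated readings. Apply the Lemma with $\gamma=1/2$ to $Z=\xi X+i\eta Y$. Its left side is $\tr\,\bar\rho(\xi^2X^2+\eta^2Y^2)$, since the commutator of $X$ and $Y$ cancels. The limiting and averaging steps of Theorem~1 then give Eq.~\eqref{quad} with $1/2$ in place of $\mu$. Hence $N_xN_p\ge1/4$, and homodyne detection of a squeezed vacuum attains this value.
\hfill$\blacksquare$

For identical modes, Eq.~\eqref{sum} is the Gaussian limit of Eq.~\eqref{GL}, now valid for all probes. For $s\ge1$, no state improves on the sum error of the coherent state with heterodyne detection. For $1/2\le s\le1$, no state improves on reading one quadrature perfectly and ignoring the other. Equation~\eqref{coh} remains the sharper statement if the probe is known to be coherent. For $s\ge1$ its boundary touches that of Eq.~\eqref{main} at $N_x=N_p=1$.

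We next turn from one pair of errors to the full error matrix $V=\E[(y-\theta)(y-\theta)^T]$. For $V<\Sigma$, the matrix version of Eq.~\eqref{defN} is
\begin{align}
N(V)=\Sigma(\Sigma-V)^{-1}\Sigma-\Sigma .
\end{align}

\textbf{Theorem 2.---}
If $\nu\ge1/2$, every error matrix $V<\Sigma$ satisfies
\begin{align}
N(V)+i\mu\Omega\ge0 . \label{thm2}
\end{align}
Conversely, suppose that $\nu\ge1$, or that $\Sigma=sI$ with $s\ge1/2$. Then every real symmetric $V<\Sigma$ satisfying Eq.~\eqref{thm2} can be approached with Gaussian probes, Gaussian measurements, and shared randomness.

\textbf{Proof.---}
Since $N(V)$ is increasing in $V$, we may take $y$ to be the conditional mean of $\theta$. With $U=\Sigma-V>0$, we then have $K=U\Sigma^{-1}$ and $C=U-U\Sigma^{-1}U$. Multiplying Eq.~\eqref{thm1} by $K^{-1}$ on the left and by its transpose on the right gives Eq.~\eqref{thm2}.

For the converse with $\mu=1$, Eq.~\eqref{thm2} says that $N/2$ is the covariance matrix of a Gaussian state. Use this state both as the probe and as the seed of a covariant Gaussian measurement. The outcome is $\theta$ plus independent Gaussian noise of covariance $N$. The conditional mean has error matrix $\Sigma-\Sigma(\Sigma+N)^{-1}\Sigma=V$.

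It remains to treat $\Sigma=sI$ with $\mu=s<1$. Put $U=sI-V$, and let $Q$ be the orthogonal projection $(I-i\Omega)/2$. Equation~\eqref{thm2} becomes $sU^{-1}\ge2Q$, which is equivalent to $QUQ\le(s/2)Q$. Write $U=U_++U_-$ with $U_\pm=(U\pm\Omega U\Omega^T)/2$. Then $U_+$ commutes with $\Omega$, while $U_-$ anticommutes with it, so $QUQ=QU_+Q$. Together with the complex conjugate inequality, this gives $U_+\le s/2$. Since $U_+\pm U_-\ge0$, we also have $\|U_-\|\le s/2$.

The real symmetric contraction $2U_-/s$ anticommutes with $\Omega$. It therefore has an orthonormal eigenbasis $\{e_j,\Omega e_j\}_{j=1}^n$ with eigenvalues $\pm\ell_j\in[-1,1]$. For each $j$, choose the direction $e_j$ with probability $(1+\ell_j)/2$, and $\Omega e_j$ otherwise. The $n$ chosen quadratures commute. Squeeze and homodyne them, and estimate the other components by zero. For strong squeezing, the error matrix tends to
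\begin{align}
\tfrac s2I-U_-\le sI-U=V .
\end{align}
Adding independent classical noise to the readings makes up the difference.
\hfill$\blacksquare$

The constant $\mu$ equals $1/2$ at $\nu=1/2$, and one might expect it to decrease continuously for narrower priors. In fact it jumps to zero. We use the recent result that a single-mode Gaussian channel has zero quantum capacity if and only if it is antidegradable. This is Theorem~5 of Ref.~\cite{Ahmed}, which also credits other recent proofs; see Ref.~\cite{Mele} for related work. In particular, additive Gaussian noise of variance $\nu<1/2$ per quadrature has positive quantum capacity. For $\nu<1/e$, the older bound of Ref.~\cite{HW} suffices.

\textbf{Theorem 3.---}
Let $0<\nu<1/2$, $s\ge\nu$, and $\epsilon>0$. Give one mode the prior variance $s$, and $n-1$ further modes the prior variance $\nu$. For sufficiently large $n$, some scheme has $V_x+V_p<\epsilon$ on the first mode.

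\textbf{Proof.---}
Suppose first that a noiseless idler is available. A two-mode squeezed probe with double homodyne detection then has arbitrarily small error \cite{Genoni}. Fix the squeezing, and clip both readings to a sufficiently large interval $[-L,L]$, so that $V_x+V_p<\epsilon/2$. With this clipped measurement, changing the two-mode probe by $\delta$ in trace norm changes $V_x+V_p$ by at most
\begin{align}
\delta\,\E\left[(|\theta_x|+L)^2+(|\theta_p|+L)^2\right]. \label{cont}
\end{align}
We can thus truncate the idler to a finite dimension while keeping $V_x+V_p<3\epsilon/4$.

The displacements of the further modes are independent of that of the first. They act as $n-1$ uses of a channel with positive quantum capacity. For large $n$, some encoder and decoder therefore transmit the truncated idler through them with arbitrarily small error in diamond norm. Include the encoder in the probe and the decoder in the POVM. The decoder commutes with the displacement of the first mode, so Eq.~\eqref{cont} applies again and gives $V_x+V_p<\epsilon$.
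\hfill$\blacksquare$

Finally, we allow the observer to discard outcomes, as in Ref.~\cite{Han21}. The errors are then conditioned on acceptance. The following statement extends the result of that work from one mode with $s=1$ to all $\nu\ge1$.

\textbf{Proposition.---}
Let the prior be in normal form with $\nu\ge1$. Then Eq.~\eqref{sum} holds conditionally on any set of outcomes with nonzero probability. For one mode with any $s\in[1/2,1)$, post-selection can violate Eq.~\eqref{sum}.

\textbf{Proof.---}
Let $\alpha$ be the amplitude of the mode in question, and put $\tau=s/(1+s)$. It suffices to show that
\begin{align}
\E\left[(|\alpha-\beta|^2-\tau)\,|\bra\phi D_\theta\ket\psi|^2\right]\ge0 \label{post}
\end{align}
for all vectors $\phi,\psi$ and all $\beta\in\mathbb C$. Indeed, probes and POVM elements are sums of positive rank-one operators, and any complex reading $(y_x+iy_p)/\sqrt2$ is a mean square limit of piecewise constant ones.

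The likelihood in Eq.~\eqref{post} is the expectation of $(D_\theta\otimes D_{-\theta})W$ in $\ket\phi\ket\psi$, where $W$ swaps the two copies. Let $\hat d_j=(\hat a_j\otimes1-1\otimes\hat a_j)/\sqrt2$. Then $(D_\theta\otimes D_{-\theta})W$ is the product of the operators
\begin{align}
T_j=e^{-|\alpha_j|^2}e^{\sqrt2\alpha_j\hat d_j^\dagger}e^{-\sqrt2\bar\alpha_j\hat d_j}(-1)^{\hat d_j^\dagger\hat d_j}.
\end{align}
We omit the index $j$ and put $\kappa=(s-1)/(s+1)$ and $A=\sqrt2\,\tau\hat d-\beta$. Gaussian integration of the normally ordered factor gives
\begin{align}
\E\,T&=\frac{\kappa^{\hat d^\dagger\hat d}}{1+s},\nonumber\\
\E[(|\alpha-\beta|^2-\tau)T]&=\frac{A^\dagger\kappa^{\hat d^\dagger\hat d}A}{1+s}.
\end{align}
Both operators are positive for $s\ge1$. Taking the second for the chosen mode and the first for each of the others proves Eq.~\eqref{post}.

For the violation, we evaluate the single-photon example of Ref.~\cite{Han21}, in which the probe and the accepted POVM element are both $\ket1\bra1$. The likelihood is $(1-|\alpha|^2)^2e^{-|\alpha|^2}$. With the estimate zero and $k=1+1/s$, integration gives
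\begin{align}
V_x+V_p-s=\frac{(k-2)(k^2-6k+6)}{k(k-1)(k^2-2k+2)}.
\end{align}
This is negative for $2<k\le3$, that is, for $1/2\le s<1$.
\hfill$\blacksquare$

In summary, the best lower bound on $\sqrt{N_xN_p}$ that holds for all probes, all measurements, and all mode numbers is
\begin{align}
\begin{cases}1&(\nu\ge1),\\ \nu&(1/2\le\nu\le1),\\ 0&(\nu<1/2).\end{cases}
\end{align}
The Arthurs--Kelly constant thus survives in the Bayesian setting exactly when the prior acts as an entanglement-breaking channel, $\nu\ge1$. A positive constant survives exactly when it acts as an antidegradable one. Two questions remain open. For unequal symplectic eigenvalues with $1/2\le\nu<1$, we have the exact trade-off for each mode but not the full set of error matrices. For $\nu<1/2$, Theorem~3 uses many modes to serve one, so it determines neither the optimum for a fixed number of modes nor the least error averaged over all modes.

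\end{document}
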